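\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\theoremstyle{definition}
\newtheorem{facts}[thm]{Facts}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\act}{\curvearrowright}
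\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rC}{\operatorname{C}}
\newcommand{\rL}{\operatorname{L}}

\begin{document}

\title[Strong primeness for linear groups]{Strong primeness and product decompositions for equivalence relations arising from linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every free ergodic probability measure preserving action of a countable nonamenable Zariski dense subgroup of a simple algebraic group has a strongly prime orbit equivalence relation. The field is arbitrary and the subgroup need not be discrete. More generally, for an icc linear group that is not inner amenable, every product decomposition of such an orbit equivalence relation comes from a virtual product decomposition of the group and of the action. We deduce existence and uniqueness of prime factorizations without property (T) or strong ergodicity, and primeness of all group measure space factors of icc irreducible lattices in products of rank one simple Lie groups.
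\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

In this paper, equivalence relations are countable, Borel and probability measure preserving (pmp), and null sets are neglected. A group is \emph{linear} if it embeds into $\GL_n(K)$ for some $n$ and some field $K$.

\subsection*{Introduction}

An ergodic equivalence relation $\sR$ of type ${\rm II_1}$ is \emph{prime} if it is not a product of two equivalence relations of type ${\rm II_1}$. Zimmer \cite{Zi83} proved that free ergodic pmp actions of lattices in noncompact simple Lie groups with finite center generate prime equivalence relations. Primeness is also known under various assumptions of negative curvature, see e.g.\ \cite{Ad94, Ho15}.

Drimbe and Houdayer \cite{DH24} introduced a stronger property. They call $\sR$ \emph{strongly prime} if, whenever $\sR \times \sS \cong \sT_1 \times \sT_2$ with $\sS, \sT_1, \sT_2$ ergodic, one of the $\sT_i$ embeds into $\sS$ in the sense of Popa's intertwining theory (see Subsection \ref{sub-intertwining}). Taking $\sS$ trivial shows that this implies primeness. Their main theorem establishes strong primeness for all free ergodic pmp actions of Zariski dense \emph{discrete} subgroups of isotropic almost simple groups over \emph{local} fields of \emph{characteristic zero}. For products of such actions they obtain a unique prime factorization, whose sharp form assumes strong ergodicity. For arbitrary actions of products of such groups, they describe all product decompositions under the assumption of property (T).

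We remove all of these assumptions. We then dispense with the ambient simple group, and determine all product decompositions for every icc linear group that is not inner amenable.

\subsection*{Statement of the main results}

As in \cite{DH24}, a connected linear algebraic $K$-group is \emph{almost $K$-simple} if it is nonabelian and all its proper closed normal $K$-subgroups are finite.

\begin{letterthm}\label{thm-A}
Let $K$ be any field, $\bG$ a connected almost $K$-simple linear algebraic $K$-group and $\Gamma < \bG(K)$ a countable Zariski dense subgroup. Let $\Gamma \act (X, \nu)$ be a free ergodic pmp action.

Then $\sR(\Gamma \act X)$ is strongly prime if and only if $\Gamma$ is nonamenable.
\end{letterthm}

By the Tits alternative \cite{Ti72}, nonamenability is automatic in characteristic zero, so Theorem \ref{thm-A} contains \cite[Theorem A]{DH24}. In positive characteristic it excludes only the locally finite groups. The theorem applies for instance to $\SL_n(\F_p[t])$, $\SL_n(\Z[1/p])$, $\SL_n(\Z[t])$ and $\SL_n(\overline{\Q})$ for $n \geq 2$, and to $\operatorname{SO}_3(\Q)$.

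Write $\rC(S)$ for the centralizer of a subset $S$ of a group. Let $\fC$ be the class of countable groups $\Gamma$ with the following two properties.
\begin{itemize}
\item[(C1)] Every decreasing sequence of centralizers of subsets of $\Gamma$ is eventually constant.
\item[(C2)] If $N \lhd \Gamma$ and $\Gamma/\rC(N)$ is amenable, then $N = \{e\}$.
\end{itemize}
Every linear group satisfies (C1). Condition (C2) says that the AC-center of \cite{TD14} is trivial. It holds if the amenable radical is trivial, and it holds if $\Gamma$ is icc and not inner amenable. For linear groups it is equivalent to the latter property by \cite[Theorem 13]{TD14}. The class $\fC$ is closed under finite direct products. It contains $\Z^n \rtimes \SL_n(\Z)$ for $n \geq 2$ and all torsion-free nonelementary hyperbolic groups.

Recall that an action $\Gamma \act X$ is \emph{induced} from $\Gamma_0 \act X_0$ if $X_0 \subset X$ is $\Gamma_0$-invariant and $X = \bigsqcup_{\gamma \in \Gamma/\Gamma_0} \gamma X_0$.

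\begin{letterthm}\label{thm-B}
Let $\Gamma \in \fC$ and let $\Gamma \act (X, \nu)$ be a free ergodic pmp action. Assume that $\sR(\Gamma \act X) \cong \sT_1 \times \sT_2$, where $\sT_1, \sT_2$ are ergodic of type ${\rm II_1}$.

Then there exist a finite index subgroup $\Gamma_1 \times \Gamma_2 < \Gamma$ with $\Gamma_1, \Gamma_2$ infinite, free ergodic pmp actions $\Gamma_i \act (X_i, \nu_i)$ and $t_1, t_2 > 0$ such that:
\begin{itemize}
\item[(i)] $\Gamma \act X$ is induced from the product action $\Gamma_1 \times \Gamma_2 \act X_1 \times X_2$;
\item[(ii)] $\sT_i^{t_i} \cong \sR(\Gamma_i \act X_i)$ for $i = 1, 2$, and $t_1 t_2 = [\Gamma : \Gamma_1 \times \Gamma_2]^{-1}$.
\end{itemize}
\end{letterthm}

Theorem \ref{thm-B} yields \cite[Theorem D]{DH24} without property (T), see Remark \ref{rem-T}. A conclusion of the same form was obtained by Drimbe \cite{Dr19b} when the $\sT_i$ come from hyperbolic groups with property (T). Here nothing is assumed about the $\sT_i$. For linear groups we obtain a complete characterization of strong primeness.

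\begin{letterthm}\label{thm-C}
Let $\Gamma \in \fC$ be an infinite linear group and $\Gamma \act (X, \nu)$ a free ergodic pmp action. The following are equivalent:
\begin{itemize}
\item[(i)] $\sR(\Gamma \act X)$ is strongly prime.
\item[(ii)] $\sR(\Gamma \act X)$ is prime.
\item[(iii)] The action is not induced from a product action $\Gamma_1 \times \Gamma_2 \act X_1 \times X_2$ with $\Gamma_1, \Gamma_2$ infinite.
\end{itemize}
\end{letterthm}

In particular, all free ergodic pmp actions of such a group $\Gamma$ are strongly prime if and only if $\Gamma$ is not virtually a product of two infinite groups.

\begin{lettercor}\label{cor-D}
Let $\Gamma \in \fC$ be infinite, $\Gamma \act (X, \nu)$ a free ergodic pmp action and $\sR = \sR(\Gamma \act X)$. Then $\sR \cong \sR_1 \times \cdots \times \sR_n$ for some prime equivalence relations $\sR_1, \dots, \sR_n$. For any such factorization the following hold.
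\begin{itemize}
\item[(i)] If $\sR \cong \sT_1 \times \sT_2$ with $\sT_1, \sT_2$ of type ${\rm II_1}$, there are a partition $\{1, \dots, n\} = I_1 \sqcup I_2$ and $t > 0$ such that $\sT_1^t \cong \prod_{i \in I_1} \sR_i$ and $\sT_2^{1/t} \cong \prod_{i \in I_2} \sR_i$.
\item[(ii)] If $\sR \cong \sT_1 \times \cdots \times \sT_m$ with all $\sT_j$ prime, then $m = n$ and, after a permutation, $\sT_i^{t_i} \cong \sR_i$ for some $t_i > 0$ with $t_1 \cdots t_n = 1$.
\end{itemize}
\end{lettercor}

Dividing by a finite center changes an orbit equivalence relation only by an amplification. So Corollary \ref{cor-D} applies to products of the strongly prime relations of Theorem \ref{thm-A}, and it removes strong ergodicity from \cite[Corollary C]{DH24}.

Our last result concerns von Neumann algebras. A ${\rm II_1}$ factor is \emph{prime} if it is not a tensor product of two ${\rm II_1}$ factors.

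\begin{lettercor}\label{cor-E}
Let $\Gamma \in \fC$ be measure equivalent to a direct product of $n \geq 1$ nonelementary hyperbolic groups, and let $\Gamma \act (X, \nu)$ be a free ergodic pmp action. Then $\rL^\infty(X) \rtimes \Gamma$ is prime if and only if $\sR(\Gamma \act X)$ is prime.

In particular, $\rL^\infty(X) \rtimes \Gamma$ is always prime when $\Gamma$ is an irreducible lattice in a product of connected noncompact rank one simple Lie groups with trivial center.
\end{lettercor}

For these lattices, primeness of the group factor is due to Drimbe, Hoff and Ioana \cite{DHI16}. For crossed products, the closest results concern actions of product groups \cite{Dr19a} and compact actions of higher rank lattices \cite{IM19}.

Neither (C1) nor (C2) can be omitted from Theorem \ref{thm-B}, see Proposition \ref{prop-sharp}. We leave two questions open. We do not prove that $\rL^\infty(X) \rtimes \Gamma$ is prime for all actions of, say, $\SL_3(\Z)$. We also do not know whether Theorem \ref{thm-C} holds for the nonlinear groups in $\fC$.

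\subsection*{Comments on the proofs}

The results rest on Theorem \ref{thm-split}, which splits a cocycle $\alpha : \sT_1 \times \sT_2 \to \Gamma$ as a product of a cocycle of $\sT_1$ and a cocycle of $\sT_2$. By (C1), the centralizer of the values of $\alpha$ on $\sT_i$ stabilizes when we restrict to smaller and smaller sets. This produces virtually normal subgroups $L_1, L_2$, which play the role of the algebraic hulls in \cite{Zi83, DH24}. The problem is to show that $D = L_1 \cap L_2$ is trivial.

The replacement for discreteness is the following observation. If $\theta \in [\sT_1]$ is weakly close to the identity, then $z \mapsto \alpha(\theta z, z)$ is almost equivariant under $\sT_2$ for the conjugation action. Finitely many such maps almost trivialize $\alpha$ on $\sT_2$ modulo $\rC(L_1)$. From this we deduce that $\Gamma/\rC(D)$ is amenable, and (C2) applies. The use of a chain condition to turn almost central elements into amenability modulo a centralizer is inspired by Tucker-Drob's work on inner amenable groups \cite{TD14}.

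Strong primeness needs one more step, Proposition \ref{prop-join}. Its proof uses absolute values as in \cite{Ti72}, the compact space of seminorms as in \cite{BDL14}, and a variant of Furstenberg's proof of Borel density \cite{Fu76}. Corollary \ref{cor-E} combines the flip automorphism method of Isono and Marrakchi \cite{IM19} with the uniqueness of Cartan subalgebras proved by Popa and Vaes \cite{PV12}.

\section{Preliminaries}

\subsection{Equivalence relations and cocycles}

We write $[\sR]$ for the full group, $[[\sR]]$ for the full pseudogroup, $\sR|_A$ for a restriction and $\sR^t$ for an amplification. Every equivalence relation is generated by a countable subgroup of its full group \cite{FM77}. For ergodic relations of type ${\rm II_1}$, we have $\sT_1^s \times \sT_2^t \cong (\sT_1 \times \sT_2)^{st}$.

Let $\sR$ be an equivalence relation on $(X, \nu)$ and $\Gamma$ a countable group. A \emph{cocycle} is a measurable map $\alpha : \sR \to \Gamma$ with $\alpha(x, y)\alpha(y, z) = \alpha(x, z)$. It is \emph{cohomologous} to the cocycles $c(x)\alpha(x, y)c(y)^{-1}$, where $c : X \to \Gamma$ is measurable. For $N \lhd \Gamma$, we denote by $\alpha/N$ the resulting cocycle into $\Gamma/N$. For a subrelation $\sU$, we denote by $\alpha(\sU)$ the essential range of $\alpha$ on $\sU$. A measurable map $f$ from $X$ to a $\Gamma$-space is \emph{equivariant} if $f(x) = \alpha(x, y)f(y)$. We say that $\alpha$ is
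\begin{itemize}
\item a \emph{coboundary} if there is an equivariant map $X \to \Gamma$;
\item an \emph{approximate coboundary} if there are measurable maps $\sigma_n : X \to \Gamma$ such that for almost every $(x, y) \in \sR$, we have $\sigma_n(x) = \alpha(x, y)\sigma_n(y)$ for all large $n$;
\item \emph{surjective} if for every $\gamma \in \Gamma$ there is $\theta_\gamma \in [\sR]$ with $\alpha(\theta_\gamma x, x) = \gamma$ almost everywhere.
\end{itemize}
The \emph{orbit cocycle} $(\gamma x, x) \mapsto \gamma$ of a free pmp action is surjective. So is its pullback to $\sR(\Gamma \act X) \times \sS$ for any $\sS$, which we call the \emph{canonical cocycle} of this product.

\begin{facts}\label{facts-cocycle}
Let $\alpha : \sR \to \Gamma$ be a cocycle.
\begin{itemize}
\item[(i)] Being an (approximate) coboundary is invariant under cohomology and passes to $\alpha/N$. If $\alpha$ takes values in $\Lambda < \Gamma$, it does not depend on whether we regard $\alpha$ as $\Lambda$-valued or $\Gamma$-valued.
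\item[(ii)] If $X$ is covered by countably many sets $A$ with $\alpha(\sR|_A) = \{e\}$, then $\alpha$ is a coboundary.
\item[(iii)] If $\alpha$ is surjective and $f$ is an equivariant map into a Borel $\Gamma$-space, then $f_*\nu$ is $\Gamma$-invariant.
\item[(iv)] If $\alpha$ is a surjective approximate coboundary, then $\Gamma$ is amenable.
\end{itemize}
\end{facts}

\begin{proof}
(i) For the last assertion, compose with a $\Lambda$-equivariant map $\Gamma \to \Lambda$. The others are clear.

(ii) Choose measurably a point $p(x)$ equivalent to $x$ in the first of the sets that meets the class of $x$. Then $x \mapsto \alpha(x, p(x))$ is equivariant.

(iii) We have $f \circ \theta_\gamma = \gamma f$.

(iv) The measures $\mu_n = (\sigma_n)_*\nu$ satisfy $\|\gamma_*\mu_n - \mu_n\|_1 \leq 2\nu(\{\sigma_n \circ \theta_\gamma \neq \gamma\sigma_n\}) \to 0$.
\end{proof}

From now on, $\sT_i$ is an ergodic equivalence relation on $(Z_i, \zeta_i)$, and $\sT = \sT_1 \times \sT_2$ acts on $(Z, \zeta) = (Z_1 \times Z_2, \zeta_1 \otimes \zeta_2)$. We identify $\sT_1$ with the subrelation $\sT_1 \times \id_{Z_2}$, and likewise for $\sT_2$. Put $\sG_1 = [\sT_1] \times \{\id\}$ and $\sG_2 = \{\id\} \times [\sT_2]$. These groups commute, so any cocycle $\alpha$ of $\sT$ satisfies
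\begin{equation}\label{eq-square}
\alpha(\theta\rho z, \rho z) = \alpha(\rho\theta z, \theta z)\,\alpha(\theta z, z)\,\alpha(\rho z, z)^{-1} \qquad (\theta \in \sG_1,\ \rho \in \sG_2).
\end{equation}
For a finite partition $\mathcal P$ of $Z_1$, let $\sG_1(\mathcal P) < \sG_1$ be the subgroup that preserves $P \times Z_2$ for every $P \in \mathcal P$.

\begin{facts}\label{facts-product}
The following hold, and so do their analogues with the factors exchanged.
\begin{itemize}
\item[(i)] Let $f$ be a measurable map from $Z$ to a countable set and $\varepsilon > 0$. There is $\mathcal P$ such that $\zeta(\{f \circ \theta \neq f\}) < \varepsilon$ for all $\theta \in \sG_1(\mathcal P)$.
\item[(ii)] If a cocycle $\alpha$ of $\sT$ is trivial on $\sT_1$, then $\alpha(z', z) = \beta(z_2', z_2)$ for a cocycle $\beta$ of the relation $\sT_2$ on $Z_2$. If moreover $\alpha|_{\sT_2}$ is an (approximate) coboundary, then so is $\beta$.
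\end{itemize}
\end{facts}

\begin{proof}
(i) For a suitable $\mathcal P$, the map $f$ agrees outside a set of measure less than $\varepsilon/2$ with a map that depends only on $z_2$ and on the atom containing $z_1$.

(ii) By \eqref{eq-square}, $z \mapsto \alpha(\rho z, z)$ is $\sG_1$-invariant for every $\rho \in \sG_2$. By ergodicity it depends only on $z_2$. For the second assertion, fix a generic $z_1$.
\end{proof}

\subsection{Intertwining for equivalence relations}\label{sub-intertwining}

Let $\sU, \mathscr V$ be subrelations of $\sR$. For $\theta \in [[\sR]]$, let $\varphi_{\mathscr V}(\theta)$ be the measure of $\{x \mid (\theta x, x) \in \mathscr V\}$. One writes $\sU \preceq_{\sR} \mathscr V$ if there is no sequence $(\theta_n)$ in the full group of $\sU$ with $\varphi_{\mathscr V}(\psi\theta_n\rho) \to 0$ for all $\psi, \rho \in [[\sR]]$. By \cite[Lemmas 1.7 and 1.8]{Io11}, this is equivalent to $\rL(\sU) \preceq_{\rL(\sR)} \rL(\mathscr V)$ in the sense of Popa \cite{Po03}. In the definition of strong primeness, the required embedding is $\sT_i \preceq_{\sR \times \sS} \id_X \times \sS$.

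\begin{lem}\label{lem-intertwining}
Let $\sR$ be the orbit equivalence relation of a free pmp action $\Gamma \act X$, let $\alpha : \sR \times \sS \to \Gamma$ be the canonical cocycle and let $N \lhd \Gamma$ be finite. If $\alpha/N$ is a coboundary on a subrelation $\sU$, then $\sU \preceq_{\sR \times \sS} \id_X \times \sS$.
\end{lem}

\begin{proof}
There is a $\Gamma$-valued map $c$ with $\alpha(z', z) \in c(z')Nc(z)^{-1}$ on $\sU$. Choose a finite set $E \subset \Gamma$ that contains $c(z)$ with probability at least $3/4$. For every $\theta$ in the full group of $\sU$, we get $\sum_{\gamma \in ENE^{-1}} \varphi_{\id_X \times \sS}(\gamma^{-1}\theta) \geq 1/2$.
\end{proof}

\subsection{Centralizers}

\begin{facts}\label{facts-groups}
Let $\Gamma$ be a countable group.
\begin{itemize}
\item[(i)] If $\Gamma$ satisfies (C1), its set of centralizers is countable, and every nonempty family of centralizers has a maximal element.
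\item[(ii)] If $\Gamma$ is linear, then it satisfies (C1), and $\Gamma/\rC(N)$ is linear for every $N \lhd \Gamma$.
\item[(iii)] The class $\fC$ is closed under finite direct products, direct factors and finite index subgroups. A group in $\fC$ has no nontrivial normal subgroup that is finite or central.
\item[(iv)] Let $\Gamma$ be as in Theorem \ref{thm-A} and nonamenable. Its center $\mathscr Z$ is finite, and $\Gamma/\mathscr Z$ is a linear group in $\fC$. No finite index subgroup of $\Gamma/\mathscr Z$ is a product of two nontrivial groups.
\end{itemize}
\end{facts}

\begin{proof}
(i) By (C1), each centralizer is the centralizer of a finite set. The map $C \mapsto \rC(C)$ is an order reversing involution of the set of centralizers.

(ii) The centralizer of a set of matrices is the intersection of $\Gamma$ with its commutant, which is a linear subspace. The conjugation action of $\Gamma$ on the linear span of $N$ has kernel $\rC(N)$.

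(iii) Centralizers in a product are products of centralizers, which settles products and factors. Let $\Gamma_0 < \Gamma$ have finite index, and let $D \lhd \Gamma_0$ be such that $\Gamma_0/(\Gamma_0 \cap \rC(D))$ is amenable. Let $\Gamma_1$ be the normal core of $\Gamma_0$. The group $\Gamma_1 \cap \rC(D)$ has finitely many conjugates, each normal in $\Gamma_1$ with amenable quotient. Their intersection $H$ is normal in $\Gamma$, and $\Gamma/H$ is amenable. By (C2), $\rC(H)$ is trivial, and it contains $D$. The last assertion is immediate from (C2).

(iv) Finite index subgroups of $\Gamma$ are Zariski dense. So if $N < \Gamma$ is normalized by one of them, the Zariski closure of $N$ is a normal $K$-subgroup. Hence $N$ is either Zariski dense, or finite and central. In particular $\mathscr Z$ is finite. Two Zariski dense subgroups cannot commute modulo $\mathscr Z$, since $\bG$ is connected and nonabelian. Thus, in any finite index subgroup of $\Gamma/\mathscr Z$, nontrivial normal subgroups have trivial centralizer. Together with (ii), this proves the assertion.
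\end{proof}

\subsection{Algebraic groups over valued fields}\label{sub-algebraic}

We identify a variety over an algebraically closed field with its set of points. The next lemma is a standard step in the proof of the Tits alternative.

\begin{lem}\label{lem-tits}
Let $Q$ be a countable nonamenable linear group. There exist
\begin{itemize}
\item an algebraically closed field $k$, complete and separable for an absolute value, and a finite dimensional $k$-vector space $V$,
\item a connected algebraic group $\bG < \SL(V)$ that is irreducible on $V$ and simple as an abstract group,
\item a finite index normal subgroup $Q_0 \lhd Q$ and a homomorphism $\pi : Q_0 \to \bG$ with Zariski dense and unbounded image.
\end{itemize}
\end{lem}

\begin{proof}
Embed $Q$ into $\GL_n(K)$ with $K$ countable and algebraically closed. Let $Q_0$ be the intersection of $Q$ with the identity component of its Zariski closure. This component is an extension of a product of adjoint simple groups by a solvable group. So the image of $Q_0$ in one of the simple factors is nonamenable. Let $\bG$ be the image of this factor in a nontrivial irreducible representation, and $\pi : Q_0 \to \bG$ the resulting homomorphism.

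Some element of $\pi(Q_0)$ has an eigenvalue $\lambda$ that is not a root of unity. Indeed, only finitely many roots of unity have a given degree over a finitely generated field. So otherwise every finitely generated subgroup of $\pi(Q_0)$ would have finitely many traces on each irreducible subquotient. By Burnside's theorem it would be virtually unipotent, and $\pi(Q_0)$ would be amenable.

By \cite[Lemma 4.1]{Ti72}, the subfield generated by $\lambda$ has an absolute value with $|\lambda| \neq 1$. Extend it to $K$, let $k$ be the completion, and extend scalars to $k$.
\end{proof}

Fix these data, and let $Q_0$ act on $\bG$-spaces through $\pi$. The field $k$ need not be locally compact. We give finite dimensional spaces their sup norms. A \emph{proper space} is a standard Borel $\bG$-space $P$ that is an increasing union of Borel sets $P_r$ such that each set $\{g \in \bG \mid gP_r \cap P_r \neq \emptyset\}$ is bounded.

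Let $W$ be a rational $\bG$-module with nontrivial action. We will use that
\begin{equation}\label{eq-bounded}
\{g \in \bG \mid \|g\|_W \|g^{-1}\|_W \leq r\} \quad \text{is bounded for every } r.
\end{equation}
Indeed, $\bG$ maps injectively into $\SL(W)$, so $\|g^{-1}\|_W \geq 1$. An injective homomorphism of algebraic groups is a finite morphism. Hence the matrix coefficients of $V$ are integral over the algebra generated by those of $W$, and \eqref{eq-bounded} follows.

The \emph{Zariski support} of $\mu \in \Prob(\PP(W))$ is the smallest Zariski closed set of full measure. It is determined by the spaces $I_N(\mu)$ of forms of degree $N$ that vanish $\mu$-almost everywhere. The map $\mu \mapsto I_N(\mu)$ is Borel, because its graph is Borel. Namely, a space $E$ of codimension $r$ equals $I_N(\mu)$ exactly when $E$ vanishes $\mu$-almost everywhere and $r$ independent $\mu$-random points impose independent conditions on forms of degree $N$ with positive probability.

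\begin{lem}\label{lem-frames}
Let $W$ be a finite dimensional rational $\bG$-module.
\begin{itemize}
\item[(i)] Let $S \subset \PP(W)$ be a Zariski closed invariant set on which $\bG$ acts nontrivially. There are a proper space $P$ and a $\bG$-equivariant Borel map from the set of probability measures with Zariski support $S$ to $\Prob(P)$.
\item[(ii)] Every $Q_0$-invariant probability measure on $\PP(W)$, or on a Grassmannian of $W$, is carried by the $\bG$-fixed points.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $\bG$ is connected, it preserves the irreducible components of $S$. Choose a component $S_0$ on which it acts nontrivially. Let $W_0$ be the span of $S_0$ and $m = \dim W_0$. Let $P$ be the set of $(m+1)$-tuples in $\PP(W_0)$ of which any $m$ are independent. The group $\PGL(W_0)$ acts simply transitively on $P$, so $P$ is proper by \eqref{eq-bounded}.

Let $\mu$ have Zariski support $S$. It gives positive mass to every nonempty Zariski open subset of $S_0$, and hence to the complement in $S_0$ of any finite union of proper subspaces of $\PP(W_0)$. Choosing points one at a time, Fubini's theorem gives $\mu^{\otimes(m+1)}(P) > 0$. Send $\mu$ to the normalized restriction of $\mu^{\otimes(m+1)}$ to $P$.

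(ii) By the Pl\"ucker embedding, it suffices to treat $\PP(W)$. The Zariski support $S$ of an invariant measure is $Q_0$-invariant, hence $\bG$-invariant. If $\bG$ acted nontrivially on $S$, then (i) would give a $Q_0$-invariant probability measure on a proper space. Some $P_r$ would have mass greater than $1/2$, and $\pi(Q_0)$ would be bounded.
\end{proof}

Let $\Omega$ be the set of nonzero seminorms on $V$ modulo scaling. We normalize a seminorm so that its maximum on a fixed basis is $1$. Normalized seminorms are uniformly Lipschitz. So $\Omega$ is compact and metrizable for pointwise convergence, and $\bG$ acts on it by homeomorphisms. For $0 \leq d < \dim V$, let $\Omega_d$ be the set of seminorms whose kernel has dimension $d$.

Since $k$ is complete, $\ker s = E$ if and only if $s$ is equivalent to $\operatorname{dist}(\cdot, E)$. Hence $\Omega_d$ is Borel, and $\ker : \Omega_d \to \Gr_d(V)$ is Borel and equivariant. Moreover, $\Omega_0$ is a proper space. Indeed, let $P_r$ be the set of normalized $s$ with $s \geq \|\cdot\|/r$. If $gP_r \cap P_r \neq \emptyset$, then $\|g\|\|g^{-1}\| \leq (r\dim V)^2$, and \eqref{eq-bounded} applies.

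\section{Proofs of the main results}

\subsection{Approximate coboundaries with values in linear groups}

\begin{lem}\label{lem-bounded}
Keep the notation of Subsection \ref{sub-algebraic}. Let $\sW$ be an ergodic equivalence relation on $(Y, \eta)$ and $\beta : \sW \to Q_0$ a surjective cocycle. Let $\sU \leq \sW$ be a subrelation normalized by a countable group $\Lambda < [\sW]$ that generates $\sW$.

If $\beta|_{\sU}$ is an approximate coboundary, there are sets $A \subset Y$ of measure arbitrarily close to $1$ such that $\pi(\beta(\sU|_A))$ is bounded.
\end{lem}

\begin{proof}
It suffices to find a $\sU$-equivariant map $y \mapsto m_y \in \Prob(P)$ with $P$ proper, since we can then take $A = \{y \mid m_y(P_r) > 1/2\}$ for large $r$.

Let $(\sigma_n)$ witness that $\beta|_{\sU}$ is an approximate coboundary, and fix $\omega \in \Omega$. A weak$^*$ limit point of the maps $y \mapsto \delta_{\sigma_n(y)\omega}$ is a $\sU$-equivariant map $y \mapsto \mu^0_y \in \Prob(\Omega)$. Choose weights $t_\lambda > 0$ with sum $1$, and put
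$$\mu_y = \sum_{\lambda \in \Lambda} t_\lambda\, \beta(y, \lambda y)\, \mu^0_{\lambda y}.$$
Each term is $\sU$-equivariant, because $\Lambda$ normalizes $\sU$. For $(y', y) \in \sW$, the measures $\mu_{y'}$ and $\beta(y', y)\mu_y$ are combinations of the same measures with positive weights. So the measure class of $\mu_y$ is $\sW$-equivariant.

By ergodicity, there is $d$ such that $\mu_y(\Omega_d) > 0$ almost everywhere. Restrict $\mu_y$ to $\Omega_d$ and normalize. If $d = 0$, we are done.

If $d > 0$, let $\mu'_y$ be the image of this measure in $\Gr_d(V) \subset \PP(\wedge^d V)$. For every $N$, the map $y \mapsto I_N(\mu'_y)$ is $\sW$-equivariant. By Facts \ref{facts-cocycle}(iii) and Lemma \ref{lem-frames}(ii), its values are fixed by $\bG$. It is therefore $\sW$-invariant, hence constant. So almost all the $\mu'_y$ have the same Zariski support $S$, and $S$ is $\bG$-invariant. Since $V$ is irreducible, $\bG$ fixes no point of $S$. Lemma \ref{lem-frames}(i) now gives the required map.
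\end{proof}

\begin{prop}\label{prop-join}
Let $Q$ be a countable linear group and $\alpha : \sT_1 \times \sT_2 \to Q$ a surjective cocycle. If $\alpha|_{\sT_1}$ and $\alpha|_{\sT_2}$ are approximate coboundaries, then $Q$ is amenable.
\end{prop}

\begin{proof}
Suppose not, and apply Lemma \ref{lem-tits}. On $Y = Z \times Q/Q_0$, let $\sW$ be the relation $(z, q) \sim (z', \alpha(z', z)q)$ for $(z', z) \in \sT$. Let $\sU_i \leq \sW$ be the subrelation given by $(z', z) \in \sT_i$. Choose a section $s : Q/Q_0 \to Q$ with $s(Q_0) = e$, and define a cocycle $\beta : \sW \to Q_0$ by
$$\beta((z', q'), (z, q)) = s(q')^{-1}\alpha(z', z)s(q).$$
It is surjective, as the transformations $(z, q) \mapsto (\theta_{s(q)\gamma s(q)^{-1}}z, q)$ for $\gamma \in Q_0$ show. Its restrictions to $\sU_1$ and $\sU_2$ are approximate coboundaries by Facts \ref{facts-cocycle}(i).

Choose countable groups $\Lambda_i < \sG_i$ generating $\sT_i$. The group $\Lambda_1 \times \Lambda_2$ lifts to $Y$, generates $\sW$ and normalizes both $\sU_i$. Apply Lemma \ref{lem-bounded} to each of the finitely many ergodic components of $\sW$. We obtain $A \subset Z$ with $\zeta(A) > 7/8$ and $r > 0$ such that $\|\pi \circ \beta\| \leq r$ on the restrictions of $\sU_1$ and $\sU_2$ to $A \times Q/Q_0$.

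For $z_2 \in Z_2$, put $A^{z_2} = \{x \in Z_1 \mid (x, z_2) \in A\}$. The set $A' = \{z \in A \mid \zeta_1(A^{z_2}) > 1/2\}$ has measure greater than $1/2$. Let $\gamma \in Q_0$. For $z$ in the nonnull set $A' \cap \theta_\gamma^{-1}A'$, put $z' = \theta_\gamma z$. The set $A^{z_2} \cap A^{z_2'}$ is nonnull. By ergodicity of $\sT_1$, for almost every such $z$ it contains a point $x$ equivalent to $z_1$. The path
$$z,\quad (x, z_2),\quad (x, z_2'),\quad z'$$
lies in $A$, and each of its steps belongs to $\sT_1$ or $\sT_2$. Its lift starting at $(z, Q_0)$ ends at $(z', Q_0)$, and $\beta((z', Q_0), (z, Q_0)) = \gamma$. Hence $\|\pi(\gamma)\| \leq r^3$. This contradicts the unboundedness of $\pi(Q_0)$.
\end{proof}

\subsection{Splitting cocycles of product equivalence relations}

We say that a cocycle $\alpha : \sT_1 \times \sT_2 \to \Gamma$ \emph{splits} if there are a finite index subgroup $\Gamma_1 \times \Gamma_2 < \Gamma$ and cocycles $\beta_i : \sT_i \to \Gamma_i$, defined over $Z_i$, such that $\alpha$ is cohomologous to
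$$\beta_1\beta_2 : (z', z) \mapsto \beta_1(z_1', z_1)\beta_2(z_2', z_2).$$
The groups $\Gamma_i$ are allowed to be trivial.

\begin{thm}\label{thm-split}
Let $\Gamma \in \fC$ and let $\alpha : \sT_1 \times \sT_2 \to \Gamma$ be a surjective cocycle. Assume that $\Gamma$ is linear, or that $\alpha$ is the orbit cocycle of a free action. Then $\alpha$ splits.
\end{thm}

\begin{proof}
If $Z_1$ is finite, then $\alpha|_{\sT_1}$ is a coboundary, and $\alpha$ splits by Facts \ref{facts-product}(ii). The same holds for $Z_2$. So we assume that both spaces are diffuse.

Fix $i \in \{1, 2\}$. Call a nonnull set $A \subset Z$ \emph{stable of type $C$} if $\rC(\alpha(\sT_i|_B)) = C$ for every nonnull $B \subset A$. Every nonnull set contains a stable set: take a nonnull subset $A$ for which $\rC(\alpha(\sT_i|_A))$ is maximal. So $Z$ is a countable union of stable sets. Two stable sets with nonnull intersection have the same type. We may therefore define $C_i(z)$ as the type of a stable set containing $z$. We call $C_i$ the \emph{local centralizer} of $\alpha$ along $\sT_i$.

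Let $\theta \in \sG_1 \cup \sG_2$, and let $A$ be a stable set of type $C$ on which $\alpha(\theta z, z)$ is a constant $\gamma$. The map $\theta$ preserves $\sT_i$, and $\alpha(\theta z', \theta z) = \gamma\alpha(z', z)\gamma^{-1}$ on $\sT_i|_A$. So $\theta A$ is stable of type $\gamma C\gamma^{-1}$. Hence $C_i$ is $\sT$-equivariant for the conjugation action on the set of centralizers. In the same way, the local centralizer of $c(z')\alpha(z', z)c(z)^{-1}$ is $c(z)C_i(z)c(z)^{-1}$.

\begin{claim}\label{claim-constant}
We may assume that $C_1$ and $C_2$ are constant, and hence normal in $\Gamma$.
\end{claim}

Let $Z_0$ be a nonnull level set of the map $(C_1, C_2)$, and $\Gamma_0$ the stabilizer of its value there. By Facts \ref{facts-cocycle}(iii), $\Gamma_0$ has finite index, so $\Gamma_0 \in \fC$. The restriction of $\alpha$ to $\sT|_{Z_0}$ is a surjective cocycle into $\Gamma_0$.

Choose $U \subset Z_1$ with $\zeta_1(U) = \zeta(Z_0)$ and $\psi \in [\sT]$ with $\psi(U \times Z_2) = Z_0$. The cocycle
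$$\alpha_0 : \sT_1|_U \times \sT_2 \to \Gamma_0, \qquad \alpha_0(z', z) = \alpha(\psi z', \psi z),$$
satisfies the hypotheses of the theorem. It is cohomologous to the restriction of $\alpha$ through $c(z) = \alpha(\psi z, z)$. Its local centralizers in $\Gamma_0$ are therefore $\Gamma_0 \cap c(z)C_i(z)c(z)^{-1} = \Gamma_0 \cap C_i(\psi z)$, which are constant.

Choose a measurable map $r : Z_1 \to U$ that sends each point to an equivalent point. Then $\alpha$ is cohomologous to the pullback of $\alpha_0$ under $r \times \id$. So $\alpha$ splits if $\alpha_0$ does. Finally, a constant equivariant map of a surjective cocycle has $\Gamma$-invariant value. This proves Claim \ref{claim-constant}.

Put $L_i = \rC(C_i)$. Then $L_i \lhd \Gamma$ and $\rC(L_i) = C_i$.

\begin{claim}\label{claim-normal-form}
The cocycle $\alpha$ is cohomologous to a cocycle $\alpha'$ with $\alpha'(\sT_1) \subset L_1$ and $\alpha'(\sT_2) \subset L_2$. The group $L_1L_2$ has finite index in $\Gamma$.
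\end{claim}

On a stable set $A$ we have $\alpha(\sT_i|_A) \subset L_i$. So $\alpha/L_i$ is a coboundary on $\sT_i$ by Facts \ref{facts-cocycle}(ii). Choose first $\alpha'$ cohomologous to $\alpha$ with $\alpha'(\sT_1) \subset L_1$. Then $\alpha'/L_1L_2$ is trivial on $\sT_1$ and is a coboundary on $\sT_2$. By Facts \ref{facts-product}(ii), after conjugating by a function of $z_2$ we may assume that $\alpha'$ takes values in $L_1L_2$. By Facts \ref{facts-cocycle}(i), $\alpha'/L_2$ is then a coboundary on $\sT_2$ as a cocycle into $L_1L_2/L_2$. Conjugating by an $L_1$-valued function, we obtain $\alpha'(\sT_2) \subset L_2$. Both conjugations preserve the inclusion $\alpha'(\sT_1) \subset L_1$.

In particular, $\alpha$ admits an equivariant map into $\Gamma/L_1L_2$. This set is finite by Facts \ref{facts-cocycle}(iii), which proves Claim \ref{claim-normal-form}.

Put $D = L_1 \cap L_2$, so that $L_1L_2/D = L_1/D \times L_2/D$. Applying Facts \ref{facts-product}(ii) to the two coordinates, we get
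\begin{equation}\label{eq-modD}
\alpha'/D = \beta_1\beta_2 \quad \text{for some cocycles } \beta_i : \sT_i \to L_i/D \text{ defined over } Z_i.
\end{equation}
It remains to prove that $D = \{e\}$. Since the $C_i$ are normal, they are also the local centralizers of $\alpha'$.

\begin{claim}\label{claim-escape}
Let $E \subset Z$ be nonnull, $g : E \to \Gamma \setminus C_1$ a measurable map and $\mathcal P$ a finite partition of $Z_1$. There is $\theta \in \sG_1(\mathcal P)$ such that
$$\zeta(\{z \in E \mid \alpha'(\theta z, z) \text{ does not commute with } g(z)\}) \geq \zeta(E)/20.$$
\end{claim}

Extend $g$ by $e$ outside $E$. By Facts \ref{facts-product}(i), after refining $\mathcal P$ we have $\zeta(\{g \circ \theta \neq g\}) \leq \zeta(E)/20$ for all $\theta \in \sG_1(\mathcal P)$. Let $\sG_1(\mathcal P)$ act unitarily on $\rL^2(Z, \ell^2(\Gamma))$ by
$$(\theta \cdot \xi)(\theta z) = \Ad(\alpha'(\theta z, z))\xi(z),$$
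where $\Ad$ is the conjugation representation. Consider the vector $\xi(z) = \mathbf 1_E(z)\delta_{g(z)}$.

Suppose that the claim fails. Then $\langle \theta \cdot \xi, \xi\rangle \geq \frac{9}{10}\zeta(E)$, and so $\|\theta \cdot \xi - \xi\|^2 \leq \zeta(E)/5$, for all $\theta \in \sG_1(\mathcal P)$. The element $\eta$ of minimal norm in the closed convex hull of the orbit of $\xi$ is invariant, and $\|\eta - \xi\|^2 \leq \zeta(E)/5$. Hence $\|\eta(z) - \delta_{g(z)}\| < 1/2$ on a nonnull subset $B \subset E$. For $z \in B$, the element $g(z)$ is the only one at which $|\eta(z)|$ exceeds $1/2$.

Shrink $B$ so that it lies in a stable set and in $P \times Z_2$ for one $P \in \mathcal P$, and so that $g$ is a constant $g_0$ on $B$. By invariance, $\eta(z') = \Ad(\alpha'(z', z))\eta(z)$ for $(z', z) \in \sT_1|_B$. Therefore $g_0 \in \rC(\alpha'(\sT_1|_B)) = C_1$. This contradiction proves Claim \ref{claim-escape}.

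\begin{claim}\label{claim-approximate}
The cocycle $\alpha/C_1$ is an approximate coboundary on $\sT_2$, and $\alpha/C_2$ is an approximate coboundary on $\sT_1$.
\end{claim}

By symmetry it suffices to prove the first assertion, and we may prove it for $\alpha'$. Fix a finite set $F \subset \sG_2$ and $\varepsilon > 0$. We will find $\sigma : Z \to \Gamma/C_1$ such that
\begin{equation}\label{eq-sigma}
\sigma(\rho z) = \alpha'(\rho z, z)\sigma(z) \quad \text{for all } \rho \in F
\end{equation}
outside a set of measure $2\varepsilon$. The claim then follows from the Borel--Cantelli lemma, by letting $F$ exhaust a countable group that generates $\sT_2$.

Put $a(z) = (\alpha'(\rho z, z))_{\rho \in F}$. We choose $\theta_1, \theta_2, \ldots \in \sG_1$ inductively. Given $\theta_1, \dots, \theta_n$, write
$$b_j(z) = \alpha'(\theta_j z, z), \qquad H_n(z) = \rC(\{b_1(z), \dots, b_n(z)\}), \qquad E_n = \{z \mid H_n(z) \neq C_1\},$$
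with $H_0(z) = \Gamma$. Since $b_j(z) \in L_1$, we have $H_n(z) \supset C_1$. If $E_n$ is null, take $\theta_{n+1} = \id$. Otherwise choose measurably $g(z) \in H_n(z) \setminus C_1$ for $z \in E_n$. By Facts \ref{facts-product}(i) and Claim \ref{claim-escape}, there is $\theta_{n+1} \in \sG_1$ such that
$$\zeta(\{a \circ \theta_{n+1} \neq a\}) < 2^{-n-1}\varepsilon \quad \text{and} \quad \zeta(\{H_{n+1} \neq H_n\}) \geq \zeta(E_n)/20.$$
By (C1), the decreasing sequence $(H_n(z))_n$ is eventually constant for every $z$. Hence $\zeta(\{H_{n+1} \neq H_n\}) \to 0$, and so $\zeta(E_n) \to 0$. Fix $n \geq 1$ with $\zeta(E_n) < \varepsilon$, and put $b = (b_1, \dots, b_n)$.

Outside a set of measure $\varepsilon$, we have $a(\theta_j z) = a(z)$ for all $j$. For such $z$, \eqref{eq-square} gives
$$b(\rho z) = \alpha'(\rho z, z)\, b(z)\, \alpha'(\rho z, z)^{-1} \quad \text{for all } \rho \in F.$$
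Let $S \subset \Gamma^n$ be the set of tuples whose centralizer is exactly $C_1$. The group $\Gamma/C_1$ acts freely on $S$ by conjugation, so there is a $\Gamma$-equivariant map $f : S \to \Gamma/C_1$. Define $\sigma = f \circ b$ outside $E_n$, and arbitrarily on $E_n$. Then \eqref{eq-sigma} holds outside a set of measure $2\varepsilon$. This proves Claim \ref{claim-approximate}.

Since $C_i = \rC(L_i) \subset \rC(D)$, the cocycle $\alpha/\rC(D)$ is an approximate coboundary on both $\sT_1$ and $\sT_2$.

\begin{claim}\label{claim-amenable}
The group $\Gamma/\rC(D)$ is amenable.
\end{claim}

If $\Gamma$ is linear, this follows from Facts \ref{facts-groups}(ii) and Proposition \ref{prop-join}. Assume now that $\alpha$ is the orbit cocycle of a free action. It suffices to show that $D$ and $\Gamma/D\rC(D)$ are amenable.

We use standard facts about amenable equivalence relations (see \cite{CFW81, Zi84}). Amenability passes to subrelations, increasing unions and products, and it can be checked on the pieces of a countable partition of the space. The orbit relation of a free pmp action is amenable if and only if the group is amenable.

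Let $\mathscr D = \alpha^{-1}(D)$ be the orbit relation of $D$. Let $\sigma_m : Z \to \Gamma/\rC(D)$ witness that $\alpha/\rC(D)$ is an approximate coboundary on $\sT_i$. Then $\sT_i \cap \mathscr D$ is the increasing union of the relations
$$\mathscr V_n = \{(z', z) \in \sT_i \cap \mathscr D \mid \sigma_m(z') = \alpha(z', z)\sigma_m(z) \text{ for all } m \geq n\}.$$
On a level set of $\sigma_n$, the relation $\mathscr V_n$ is contained in the orbit relation of the abelian group $D \cap \rC(D)$. So $\sT_i \cap \mathscr D$ is amenable.

Let $\mathscr N_i$ be the kernel of the cocycle $\beta_i$ in \eqref{eq-modD}, so that $(\alpha')^{-1}(D) = \mathscr N_1 \times \mathscr N_2$. On each level set of the function that conjugates $\alpha$ to $\alpha'$, the relation $\mathscr D$ coincides with $\mathscr N_1 \times \mathscr N_2$. On these sets, $\sT_1 \cap \mathscr D$ coincides with $\mathscr N_1 \times \id$, and $\sT_2 \cap \mathscr D$ with $\id \times \mathscr N_2$. Thus $\mathscr N_1$ and $\mathscr N_2$ are amenable. Hence $\mathscr D$ is amenable, and so is $D$.

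Next, let $\overline L_i$ and $\overline\beta_i$ be the images of $L_i$ and $\beta_i$ in $\Gamma/D\rC(D)$. By Claim \ref{claim-approximate}, Facts \ref{facts-product}(ii) and Facts \ref{facts-cocycle}(i), each $\overline\beta_i$ is an approximate coboundary, witnessed by maps $\tau^i_n : Z_i \to \overline L_i$. The groups $\overline L_1$ and $\overline L_2$ commute. So the maps $\tau^1_n(z_1)\tau^2_n(z_2)$ show that $\overline\beta_1\overline\beta_2$ is an approximate coboundary on $\sT$. The same is then true of the surjective cocycle $\alpha/D\rC(D)$. By Facts \ref{facts-cocycle}(iv), $\Gamma/D\rC(D)$ is amenable. This proves Claim \ref{claim-amenable}.

By (C2), $D = \{e\}$. So \eqref{eq-modD} is the desired splitting, with $\Gamma_i = L_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-A}}

Put $\sR = \sR(\Gamma \act X)$. The group $\Gamma$ is infinite. If it is amenable, then $\sR$ is hyperfinite of type ${\rm II_1}$ by \cite{CFW81}. So $\sR \cong \sR \times \sR$ is not prime.

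Assume that $\Gamma$ is nonamenable, and let $\mathscr Z$ be its center. Let $\sR \times \sS = \sT_1 \times \sT_2$, with canonical cocycle $\alpha$. By Facts \ref{facts-groups}(iv) and Theorem \ref{thm-split}, $\alpha/\mathscr Z$ splits and one of the two groups in the splitting is trivial. So $\alpha/\mathscr Z$ is a coboundary on $\sT_i$ for some $i$. Since $\mathscr Z$ is finite, Lemma \ref{lem-intertwining} gives $\sT_i \preceq_{\sR \times \sS} \id_X \times \sS$. \qed

\subsection{Proofs of Theorems \ref{thm-B} and \ref{thm-C}}

We recover the action from the cocycle as its Mackey range.

\begin{lem}\label{lem-mackey}
Let $\Gamma \act (X, \nu)$ be a free ergodic pmp action and $\sS$ an ergodic equivalence relation on $Y$. Assume that $\sR(\Gamma \act X) \times \sS = \sT_1 \times \sT_2$, and that the canonical cocycle $\alpha$ splits with subgroup $\Gamma_0 = \Gamma_1 \times \Gamma_2$.

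Then $\Gamma \act X$ is induced from a product of free ergodic pmp actions $\Gamma_i \act X_i$. If $Y$ is a point, then $\sR(\Gamma_i \act X_i) \cong \sT_i^{t_i}$ with $t_1t_2 = [\Gamma : \Gamma_0]^{-1}$.
\end{lem}

\begin{proof}
Write $\alpha(z', z) = c(z')\beta(z', z)c(z)^{-1}$ with $\beta = \beta_1\beta_2$. Give $Z \times \Gamma$ the product of $\zeta$ and the counting measure. Consider the skew product relation $(z, g) \sim (z', \beta(z', z)g)$ and the action $\gamma(z, g) = (z, g\gamma^{-1})$, which preserves it. For $z = (x, y) \in X \times Y$, put $p(z, g) = (c(z)g)^{-1}x$. The map $p$ is $\Gamma$-equivariant. The measure preserving bijection
$$Z \times \Gamma \to X \times Y \times \Gamma, \qquad (z, g) \mapsto (p(z, g), y, c(z)g),$$
carries the skew product onto the product of $\id_X$, $\sS$ and the transitive relation on $\Gamma$. So $p$ identifies $\rL^\infty(X)$ with the algebra of invariant functions of the skew product.

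The set $Z \times \Gamma_0$ is invariant, so it equals $p^{-1}(X_0)$ for some $X_0 \subset X$. Its translates partition $Z \times \Gamma$, so $\Gamma \act X$ is induced from $\Gamma_0 \act X_0$. On $Z \times \Gamma_0 = (Z_1 \times \Gamma_1) \times (Z_2 \times \Gamma_2)$, the skew product is the product of the skew products of $\beta_1$ and $\beta_2$. Let $X_i$ be their spaces of ergodic components. Then $\Gamma_0 \act X_0$ is isomorphic, as a nonsingular action, to $\Gamma_1 \times \Gamma_2 \act X_1 \times X_2$.

The marginals $\nu_i$ of the normalized measure $\nu|_{X_0}$ are invariant. Their product is invariant and equivalent to that measure, hence equal to it by ergodicity. The actions $\Gamma_i \act X_i$ are free and ergodic because their product is.

If $Y$ is a point, the classes of the skew product are the fibers of $p$. So the skew product has a measurable transversal. By Fubini's theorem, the skew product of $\beta_i$ has a measurable transversal $W_i \subset Z_i \times \Gamma_i$. Let $t_i$ be its measure. The map $p$ sends $W_1 \times W_2$ bijectively onto $X_0$ and preserves the measure, so $t_1t_2 = \nu(X_0) = [\Gamma : \Gamma_0]^{-1}$. Identify $W_i$ with $X_i$. Two points $(z_i, g)$ and $(z_i', g')$ of $W_i$ lie in the same $\Gamma_i$-orbit exactly when $(z_i, z_i') \in \sT_i$. Thus $\sR(\Gamma_i \act X_i) \cong \sT_i^{t_i}$.
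\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Apply Theorem \ref{thm-split} to the orbit cocycle, and then Lemma \ref{lem-mackey}. The groups $\Gamma_i$ are infinite because the $\sT_i$ are of type ${\rm II_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
We already noted that (i) implies (ii). If (iii) fails, then $\sR = \sR(\Gamma \act X)$ is an amplification of a product of two relations of type ${\rm II_1}$, so (ii) fails.

Assume (iii), and let $\sR \times \sS = \sT_1 \times \sT_2$. The canonical cocycle $\alpha$ splits by Theorem \ref{thm-split}. By Lemma \ref{lem-mackey} and (iii), one of the groups $\Gamma_i$ is finite. It is trivial by Facts \ref{facts-groups}(iii). So $\alpha$ is a coboundary on $\sT_i$, and Lemma \ref{lem-intertwining} gives (i).
\end{proof}

\begin{rem}\label{rem-T}
In Theorem \ref{thm-B}, suppose that $\Gamma = \Lambda_1 \times \cdots \times \Lambda_n$, where each $\Lambda_j$ is as in Theorem \ref{thm-A}, nonamenable and with trivial center. By Facts \ref{facts-groups}(iii) and (iv), one of $\Gamma_1, \Gamma_2$ projects trivially to $\Lambda_j$. So there is a partition $\{1, \dots, n\} = I_1 \sqcup I_2$ such that $\Gamma_i$ has finite index in $\prod_{j \in I_i}\Lambda_j$. Inducing each $X_i$ to this subproduct shows that $\Gamma \act X$ is itself a product action along the partition. This is the conclusion of \cite[Theorem D]{DH24}.
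\end{rem}

\begin{prop}\label{prop-sharp}
There are countable groups that are not virtually products of two infinite groups, that have a free ergodic pmp action with nonprime orbit equivalence relation, and that are either
\begin{itemize}
\item[(i)] icc and linear, or
\item[(ii)] icc and not inner amenable.
\end{itemize}
\end{prop}

\begin{proof}
(i) Take the amenable group $\Z[1/2] \rtimes \Z$, where the generator of $\Z$ acts by multiplication by $2$.

(ii) Let $Q$ be the free group of rank two, and $(Q_n)$ a decreasing sequence of finite index normal subgroups with trivial intersection. Put $\widehat Q = \varprojlim Q/Q_n$, with its Haar measure. Let $\Sigma$ be the free group on the set $\bigsqcup_n Q/Q_n$. The group $\widehat Q$ acts faithfully on $\Sigma$ by permuting this basis. Put $\Gamma = \Sigma \rtimes Q$.

Given a free ergodic pmp action $\Sigma \act Y$, let $\Gamma$ act on $Y \times \widehat Q$ by
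$$s \cdot (y, k) = (k^{-1}(s)y, k), \qquad q \cdot (y, k) = (y, qk) \qquad (s \in \Sigma,\ q \in Q).$$
This action is free, ergodic and pmp. Its orbit equivalence relation is $\sR(\Sigma \act Y) \times \sR(Q \act \widehat Q)$.

The only conjugation invariant mean on a nonabelian free group is $\delta_e$ \cite{Ef75}. Applying this first to $Q$ and then to $\Sigma$, we see that the same holds for $\Gamma$. So $\Gamma$ is icc and not inner amenable.

Suppose that $\Gamma_1 \times \Gamma_2 < \Gamma$ has finite index with both factors nontrivial, and let $\Sigma_0$ be its intersection with $\Sigma$. Roots in $\Sigma$ are unique and $\Gamma$ acts faithfully on $\Sigma$, so $\rC(\Sigma_0)$ is trivial. Hence $\Sigma_0 \cap \Gamma_i \supset [\Sigma_0, \Gamma_i] \neq \{e\}$ for $i = 1, 2$. These are commuting nontrivial normal subgroups of the nonabelian free group $\Sigma_0$, which is impossible.
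\end{proof}

\subsection{Proof of Corollary \ref{cor-D}}

We first record a form of strong primeness that holds for all groups in $\fC$.

\begin{lem}\label{lem-prime}
Let $\sR$ and $\sS$ be the orbit equivalence relations of free ergodic pmp actions of $\Gamma \in \fC$ and $\Lambda \in \fC$, with $\sR$ prime. If $\sR \times \sS = \sT_1 \times \sT_2$, then the canonical cocycle $\alpha : \sR \times \sS \to \Gamma$ is a coboundary on $\sT_1$ or on $\sT_2$.
\end{lem}

\begin{proof}
The orbit cocycle of $\Gamma \times \Lambda$ splits by Theorem \ref{thm-split}. The projections $\Gamma_1, \Gamma_2 < \Gamma$ of the two groups in the splitting commute and generate a finite index subgroup. Their intersection is central in that subgroup, hence trivial. So $\alpha$ splits. By Lemma \ref{lem-mackey} and primeness, one of the $\Gamma_i$ is finite, hence trivial.
\end{proof}

We turn to Corollary \ref{cor-D}. Primeness and the existence of a prime factorization are invariant under amplification. Suppose that $\sR$ has no prime factorization. By Theorem \ref{thm-B}, there is a finite index subgroup $\Gamma^{(1)} \times \Lambda^{(1)} < \Gamma$ with infinite factors, such that some free ergodic pmp action of $\Gamma^{(1)} \in \fC$ again has no prime factorization. Iterating, we get finite index subgroups $\Gamma^{(m+1)} \times \Lambda^{(m+1)} < \Gamma^{(m)}$ with infinite factors. The group $\Lambda^{(m+1)}$ is nonabelian, so it centralizes $\Gamma^{(m+1)}$ but not $\Gamma^{(m)}$. The centralizers $\rC(\Gamma^{(m)})$ thus increase strictly, contradicting Facts \ref{facts-groups}(i).

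(i) By Theorem \ref{thm-B}, each $\sR_i$ is an amplification of some $\sR(\Gamma_i \act X_i)$ with $\Gamma_i \in \fC$. After amplifying, we may assume that $\sR_i = \sR(\Gamma_i \act X_i)$ and $\prod_i \sR_i = \sT_1 \times \sT_2$. Let $(\alpha_1, \dots, \alpha_n)$ be the orbit cocycle of $\prod_i \Gamma_i$. Let $I_1$ be the set of $i$ for which $\alpha_i$ is a coboundary on $\sT_2$, and let $I_2$ be its complement. By Lemma \ref{lem-prime}, $\alpha_i$ is a coboundary on $\sT_1$ for $i \in I_2$.

By Facts \ref{facts-product}(ii), the orbit cocycle therefore splits with the groups $\Gamma_{I_j} = \prod_{i \in I_j}\Gamma_i$. Lemma \ref{lem-mackey} gives a product decomposition $\prod_i X_i = X_1' \times X_2'$ and $t > 0$ such that
$$\sT_1^t \cong \sR(\Gamma_{I_1} \act X_1') \quad \text{and} \quad \sT_2^{1/t} \cong \sR(\Gamma_{I_2} \act X_2').$$
Here $X_1'$ is the space of ergodic components of $\Gamma_{I_2}$, so $X_1' = \prod_{i \in I_1} X_i$. The same argument applies to $X_2'$.

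(ii) The case $m = 1$ is clear. If $m \geq 2$, apply (i) to $\sT_1$ and $\sT_2 \times \cdots \times \sT_m$. Since $\sT_1$ is prime, $I_1$ is a singleton. The product over $I_2$ is an amplification of an orbit equivalence relation of a group in $\fC$, so we conclude by induction on $m$. \qed

\subsection{Proof of Corollary \ref{cor-E}}

Put $\sR = \sR(\Gamma \act X)$, $A = \rL^\infty(X)$ and $M = A \rtimes \Gamma$. If $\sR$ is not prime, then neither is $M$. Conversely, assume that $\sR$ is prime and that $M = P_1 \ovt P_2$ for ${\rm II_1}$ factors $P_1, P_2$. Let $\sigma$ be the automorphism of $M \ovt M$ that exchanges the two copies of $P_1$ and fixes the two copies of $P_2$.

We use \cite[Theorem 1.3]{PV12}: if a group is measure equivalent to a finite direct product of nonelementary hyperbolic groups, then the crossed product by any of its free ergodic pmp actions has a unique Cartan subalgebra up to unitary conjugacy. Applied to $\Gamma \times \Gamma$, this gives a unitary $u$ such that $\Theta = \Ad(u) \circ \sigma$ preserves $A \ovt A$. By \cite{FM77}, $\Theta$ induces an automorphism $\delta$ of $\sR \times \sR$ with $\Theta(\rL(\sU)) = \rL(\delta(\sU))$ for every subrelation $\sU$.

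Put $\sT_1 = \delta(\sR \times \id)$ and $\sT_2 = \delta(\id \times \sR)$. By Lemmas \ref{lem-prime} and \ref{lem-intertwining}, we have $\rL(\sT_i) \preceq_{M \ovt M} A \ovt M$ for some $i$. Now $\rL(\sT_1)$ contains $u(P_2 \otimes 1)u^*$, and $\rL(\sT_2)$ contains $u(P_1 \otimes 1)u^*$. Hence $P_j \otimes 1 \preceq_{M \ovt M} A \ovt M$ for some $j$, and so $P_j \preceq_M A$. This is impossible, since $P_j$ is of type ${\rm II_1}$ and $A$ is abelian.

Finally, let $\Gamma$ be an irreducible lattice as in the statement. It is measure equivalent to a product of cocompact rank one lattices, and these are hyperbolic. Its projection to the first simple factor is injective, and it has Zariski dense image by Borel density. So $\Gamma \in \fC$ by Facts \ref{facts-groups}(iv), and $\sR$ is prime by Theorem \ref{thm-A}. \qed

\begin{thebibliography}{CFW81}

\bibitem[Ad94]{Ad94} S. Adams, \emph{Indecomposability of equivalence relations generated by word hyperbolic groups}. Topology {\bf 33} (1994), 785--798.

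\bibitem[BDL14]{BDL14} U. Bader, B. Duchesne, J. L\'ecureux, \emph{Almost algebraic actions of algebraic groups and applications to algebraic representations}. Groups Geom. Dyn. {\bf 11} (2017), 705--738.

\bibitem[CFW81]{CFW81} A. Connes, J. Feldman, B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}. Ergodic Theory Dynam. Systems {\bf 1} (1981), 431--450.

\bibitem[Dr19a]{Dr19a} D. Drimbe, \emph{Prime ${\rm II_1}$ factors arising from actions of product groups}. arXiv:1904.06637.

\bibitem[Dr19b]{Dr19b} D. Drimbe, \emph{Orbit equivalence rigidity for product actions}. arXiv:1905.07642.

\bibitem[DHI16]{DHI16} D. Drimbe, D. Hoff, A. Ioana, \emph{Prime ${\rm II_1}$ factors arising from irreducible lattices in products of rank one simple Lie groups}. arXiv:1611.02209.

\bibitem[DH24]{DH24} D. Drimbe, C. Houdayer, \emph{Strong primeness for equivalence relations arising from Zariski dense subgroups}. arXiv:2407.01806.

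\bibitem[Ef75]{Ef75} E.G. Effros, \emph{Property $\Gamma$ and inner amenability}. Proc. Amer. Math. Soc. {\bf 47} (1975), 483--486.

\bibitem[FM77]{FM77} J. Feldman, C.C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras. I, II}. Trans. Amer. Math. Soc. {\bf 234} (1977), 289--359.

\bibitem[Fu76]{Fu76} H. Furstenberg, \emph{A note on Borel's density theorem}. Proc. Amer. Math. Soc. {\bf 55} (1976), 209--212.

\bibitem[Ho15]{Ho15} D. Hoff, \emph{Von Neumann algebras of equivalence relations with nontrivial one-cohomology}. arXiv:1506.00588.

\bibitem[Io11]{Io11} A. Ioana, \emph{Uniqueness of the group measure space decomposition for Popa's $\mathcal{HT}$ factors}. Geom. Funct. Anal. {\bf 22} (2012), 699--732.

\bibitem[IM19]{IM19} Y. Isono, A. Marrakchi, \emph{Tensor product decompositions and rigidity of full factors}. arXiv:1905.09974.

\bibitem[Po03]{Po03} S. Popa, \emph{Strong rigidity of ${\rm II_1}$ factors arising from malleable actions of w-rigid groups, I}. Invent. Math. {\bf 165} (2006), 369--408.

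\bibitem[PV12]{PV12} S. Popa, S. Vaes, \emph{Unique Cartan decomposition for ${\rm II_1}$ factors arising from arbitrary actions of hyperbolic groups}. J. Reine Angew. Math. {\bf 694} (2014), 215--239.

\bibitem[Ti72]{Ti72} J. Tits, \emph{Free subgroups in linear groups}. J. Algebra {\bf 20} (1972), 250--270.

\bibitem[TD14]{TD14} R.D. Tucker-Drob, \emph{Invariant means and the structure of inner amenable groups}. arXiv:1407.7474.

\bibitem[Zi83]{Zi83} R.J. Zimmer, \emph{Ergodic actions of semisimple groups and product relations}. Ann. of Math. {\bf 118} (1983), 9--19.

\bibitem[Zi84]{Zi84} R.J. Zimmer, \emph{Ergodic theory and semisimple groups}. Monographs in Mathematics {\bf 81}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
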